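\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\HdR}{\mathrm H^1_{\mathrm{dR}}}
\newcommand{\Hcr}{\mathrm H^1_{\mathrm{cris}}}
\newcommand{\Bcr}{B_{\mathrm{cris}}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Laplace's method and the reciprocity law on the period ring-valued beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kashio's reciprocity law on the period ring-valued beta function,
for both good and bad reduction.
It uses neither Coleman's formula for the Frobenius matrices of Fermat curves
nor the stable reduction of these curves.
For bad reduction, we expand the integrand of Euler's beta integral at its critical point,
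in the coordinate which makes it Gaussian.
The Frobenius action is then given by the asymptotic series of Laplace's method.
This series converges $p$-adically, and the classical Stirling formula identifies its sum
in terms of the $p$-adic beta function.
\end{abstract}

\section{Introduction}

We begin with Stark units over $\Q$. At the real place they are the numbers
\begin{equation*}
\left(\frac{2\pi}{\Gamma(a)\Gamma(1-a)}\right)^2=(2\sin \pi a)^2 \qquad (a\in\Q\cap(0,1)),
\end{equation*}
and a Galois automorphism $\tau$ permutes them through its action $a\mapsto\tau(a)$
on the roots of unity $\exp(2\pi\sqrt{-1}a)$.
Kashio \cite{Ka1} refined this law.
From the complex and $p$-adic periods of the Fermat curve of degree $m$,
he constructed beta values $\mathfrak B(a,b)\in \Bcr\overline{\Q_p}$ for $(a,b)=(\frac im,\frac jm)$.
He determined the action $\Phi_\tau$ of the Weil group on them in two cases:
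\begin{enumerate}
\item $p\nmid m$.
\item $p>2$, $p\mid m$ and $p\nmid ij(i+j)$.
\end{enumerate}
In case (i) the law is an exact formula involving Morita's gamma function. In case (ii) it reads
\begin{equation*}
\Phi_\tau(\mathfrak B(a,b))\equiv p^{\frac{\deg\tau}{2}}\mathfrak B(\tau(a),\tau(b)).
\end{equation*}
Here and below, $\equiv$ without a modulus means equality up to multiplication by a root of unity.
We reprove both laws in full (Theorem \ref{main}), including $p=2$ in case (i) and $p=3$ in case (ii).

The proof in \cite{Ka1} starts from Coleman's formulas \cite[Theorems 1.7, 3.13]{Co}.
In case (ii) the whole argument has three stages:
the stable reduction of quotients of Fermat curves, due to Coleman and McCallum \cite{CM};
Coleman's calculation on these models, whose result involves several auxiliary functions;
and Kashio's conversion of those functions into a $p$-adic beta function.
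Two later approaches concern case (i).
Kashio \cite{Ka2} derives a large part of Coleman's formula, up to roots of unity, from a continuity assumption.
Kahn and Otsubo \cite{KO} recover a form of the law (i) from their theory of periods of CM motives,
together with the Gross--Koblitz formula.

Three observations replace the three stages.
First, any power series solution of the equation of the curve with bounded coefficients
extends to an integral point of the Jacobian, so no model of the curve is needed.
Second, we may replace $(\tau(a),\tau(b))$ by $(Na,Nb)$ for an integer $N$.
The functions $t^{Na}(1-t)^{Nb}$ have a common critical point, and one coordinate makes all of them Gaussian.
Third, in this coordinate the relevant Taylor coefficients, suitably normalized,
tend $p$-adically to the series which Laplace's method gives for the real number $B(Na,Nb)$.

The paper proceeds as follows.
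We collect elementary facts on Fermat curves in \S\ref{fermat}.
In \S\ref{laplace} we express the $p$-adic beta function by Laplace's series.
In \S\ref{series} we show how to read off the Frobenius action from Taylor coefficients,
and in \S\ref{frob} we do so for Fermat curves.
The reciprocity law is stated and deduced in \S\ref{rec}.

\begin{rmk}
The idea of computing Frobenius as a limit of ratios of Taylor coefficients is due to Katz \cite{Kz},
following Honda, and our treatment of case {\rm(i)} is a variant of Katz's.
Coleman \cite[Theorem 4.1]{Co} has such a limit formula for the Weil group on a stable model.
He also works on the quotient curve, near the critical point, as we do in case {\rm(ii)};
see \cite[\S 3]{Ob} for an account of that method.
The uniqueness argument for {\rm(\ref{stirling})} comes from \cite{Ka1}.
Our contribution is the shortcut given by the three observations above.
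\end{rmk}

\section{Differentials on Fermat curves} \label{fermat}

Fix $m\geq 3$ and let $F_m$ be the projective curve with affine equation $x^m+y^m=1$.
By a \emph{pair} we mean $(a,b)=(\frac im,\frac jm)$ with positive integers $i,j$ and $a,b,a+b\notin\Z$.
It is \emph{reduced} if $a,b<1$.
We write $\langle\alpha\rangle\in(0,1]$ for the fractional part of $\alpha\in\Q$ and put
$\varepsilon(a,b):=\langle a\rangle+\langle b\rangle-\langle a+b\rangle\in\{0,1\}$.
With $t:=x^m$, let
\begin{equation*}
\eta_{a,b}:=x^{i-1}y^{j-m}dx=\frac{x^iy^j}{m}\,\frac{dt}{t(1-t)}.
\end{equation*}
For reduced pairs these differentials are of the second kind,
and their classes form a basis of $\HdR(F_m,\Q)$ (see \cite{Gr}).
They are eigenvectors for distinct characters $(\zeta,\xi)\mapsto\zeta^i\xi^j$ of the group $\mu_m^2$,
which acts by $(x,y)\mapsto(\zeta x,\xi y)$.
For any pair we have
$\frac1m d(x^iy^j)=a\eta_{a,b}-(a+b)\eta_{a+1,b}=(a+b)\eta_{a,b+1}-b\eta_{a,b}$.
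Hence all $\eta_{a,b}$ are of the second kind, and in cohomology
\begin{equation} \label{shift}
\eta_{a+1,b}=\tfrac{a}{a+b}\,\eta_{a,b}, \qquad \eta_{a,b+1}=\tfrac{b}{a+b}\,\eta_{a,b}.
\end{equation}

Let $(a,b)$ be reduced.
The cup product $[\eta,\eta']$ is the sum of the residues of $(\int\eta)\eta'$.
For $\eta_{a,b}$ and $\eta_{1-a,1-b}$, only the $m$ points at infinity contribute.
At each of them $y\sim\xi x$ with $\xi^m=-1$,
so $(\int\eta_{a,b})\eta_{1-a,1-b}$ has leading term $\frac{-1}{i+j-m}\frac{dx}{x}$. Thus
\begin{equation} \label{cup}
[\eta_{a,b},\eta_{1-a,1-b}]=\frac{1}{a+b-1}.
\end{equation}

Next we recall Rohrlich's calculation of the periods \cite[Appendix]{Gr}.
Let $\ell$ be the path $(t^{1/m},(1-t)^{1/m})$, $0\leq t\leq 1$,
and let $e_1,e_2\in\Q[\mu_m^2]$ be the averages over the two factors of $\mu_m^2$.
Each end point of $\ell$ is fixed by one factor, so $\gamma_0:=m(1-e_1)(1-e_2)\ell$ is a cycle.
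Since $e_1,e_2$ kill $\eta_{a,b}$, we get for all reduced pairs
\begin{equation} \label{cycle}
\int_{\gamma_0}\eta_{a,b}=\int_0^1t^{a-1}(1-t)^{b-1}dt=B(a,b).
\end{equation}

\section{The $p$-adic beta function in terms of Laplace's series} \label{laplace}

Morita's gamma function \cite{Mo} is the continuous function $\Gamma_p\colon\Z_p\to\Z_p^\times$ with $\Gamma_p(0)=1$ and
\begin{equation} \label{morita}
\frac{\Gamma_p(z+k)}{\Gamma_p(z)}=(-1)^k\prod_{0\leq l<k,\ z+l\in\Z_p^\times}(z+l) \qquad (k\geq 0).
\end{equation}
For odd $p$ it satisfies $\Gamma_p(\frac12)^2=\pm1$.

Let $p$ be odd. On $\Q_p-\Z_p$, the function $\Gamma_p$ of \cite{Ka1} is by definition a continuous function,
with values in the units of $\overline{\Q_p}$, such that
\begin{equation*}
\Gamma_p(z+1)=z^*\Gamma_p(z), \qquad \Gamma_p(2z)=2^{2z-\frac12}\Gamma_p(z)\Gamma_p(z+\tfrac12).
\end{equation*}
Here $z^*$ and $2^{2z-\frac12}$ are units whose Iwasawa logarithms are $\log_pz$ and $(2z-\frac12)\log_p2$.
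We need no more about them, since two units with the same logarithm differ by a root of unity.
With $B_{2k}$ the Bernoulli numbers, we have
\begin{equation} \label{stirling}
\log_p\Gamma_p(z)=(z-\tfrac12)\log_pz-z+S(z), \qquad S(z):=\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}z^{1-2k}
\end{equation}
on $\Q_p-\Z_p$.
Indeed, the right-hand side is Diamond's log gamma function \cite{Di},
which is continuous and satisfies the logarithms of both functional equations.
The difference $\Delta$ of the two sides is therefore invariant under translation by $\Z$, hence by $\Z_p$,
and so $\Delta(2z)=2\Delta(z)$.
Choosing $f\geq1$ with $2^fz-z\in\Z_p$, we find $\Delta(z)=0$.

\begin{dfn} \label{norm}
Put
\begin{equation*}
B_p(a,b):=\frac{\Gamma_p(a)\Gamma_p(b)}{\Gamma_p(a+b)}, \qquad
B_p\langle a,b\rangle:=\frac{\Gamma_p(\langle a\rangle)\Gamma_p(\langle b\rangle)}{\Gamma_p(\langle a+b\rangle)}.
\end{equation*}
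We define normalized classes in $\HdR(F_m,\overline{\Q_p})$ by
\begin{equation*}
\omega_{a,b}:=
\begin{cases}
\langle a+b\rangle^{\varepsilon(a,b)}\eta_{a,b} & \text{for a reduced pair in case {\rm(i)}}, \\
\eta_{a,b}/B_p(a,b) & \text{for any pair in case {\rm(ii)}}.
\end{cases}
\end{equation*}
\end{dfn}

For the rest of this section we are in case (ii). Put
\begin{equation*}
\theta:=\frac{a}{a+b}, \qquad h:=\frac{ab}{a+b}.
\end{equation*}
Then $\theta,1-\theta\in\Z_p^\times$ and $\ord h\leq-1$.
The first functional equation gives $B_p(a+1,b)\equiv\theta B_p(a,b)$ and $B_p(a,b+1)\equiv(1-\theta)B_p(a,b)$.
Also $\log_pB_p(a,b)\in\Q_p$ by (\ref{stirling}). With (\ref{shift}), these facts yield
\begin{equation} \label{periodic}
\omega_{a,b}\equiv\omega_{\langle a\rangle,\langle b\rangle}, \qquad
\tau(B_p(a,b))\equiv B_p(a,b) \quad (\tau\in\mathrm{Gal}(\overline{\Q_p}/\Q_p)).
\end{equation}

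The critical point of $t^a(1-t)^b$ is $t=\theta$.
Write $t=\theta+\theta(1-\theta)z$, and define a new coordinate $v=z+\cdots\in\Q[[z]]$ by
\begin{equation} \label{gauss}
\left(\frac t\theta\right)^a\left(\frac{1-t}{1-\theta}\right)^b=\exp\left(-\frac{hv^2}{2}\right).
\end{equation}
Define $g_l\in\Q$ and \emph{Laplace's series} $L(T)$ by
\begin{equation*}
\frac{dt}{t(1-t)}=\sum_{l\geq0}g_lv^l\,dv, \qquad L(T):=\sum_{l\geq0}(2l-1)!!\,g_{2l}T^l,
\end{equation*}
where $(2l-1)!!=1\cdot3\cdots(2l-1)$.

\begin{lmm} \label{lap}
\begin{enumerate}
\item[{\rm(1)}] We have $t\in\Z_p[\sqrt p][[v/\sqrt p]]$ and $p^lg_{2l}\in\Z_p$.
In particular, $L(T)$ converges for $|T|_p\leq|p|_p$.
\item[{\rm(2)}] The values of $L$ on $p\Z_p$ are units.
If $w_0\in\overline{\Q_p}$ satisfies $w_0^m=\theta^i(1-\theta)^j$ and $N$ is a positive integer prime to $m$, then
\begin{equation*}
\frac{B_p(a,b)}{B_p(Na,Nb)}\equiv w_0^{1-N}N^{\frac12}\frac{L(\frac1h)}{L(\frac1{Nh})}.
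\end{equation*}
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Taking logarithms in (\ref{gauss}), we get
\begin{equation*}
v^2=z^2+\sum_{k\geq3}\frac2k\left(\theta^{k-1}-(\theta-1)^{k-1}\right)z^k.
\end{equation*}
The coefficient of $z^k$ has valuation at least $-\frac{k-2}2$.
For $k\geq4$ this holds because $\ord k\leq\frac{k-2}2$.
For $k=3$ the coefficient $\frac23(2\theta-1)$ is integral, since $p=3$ forces $\theta\equiv2\bmod3$.
Thus $V:=v/\sqrt p$ and $Z:=z/\sqrt p$ satisfy $V^2\in Z^2+Z^3\Z_p[\sqrt p][[Z]]$.
As $p$ is odd, we can take the square root and invert the series, to get $Z\in V+V^2\Z_p[\sqrt p][[V]]$.
Hence $t$ lies in $\Z_p[\sqrt p][[V]]$, and so does
$\sum g_lv^l=\frac{\theta(1-\theta)}{t(1-t)}\frac{dZ}{dV}$.
The convergence follows because $(2l-1)!!\to0$ in $\Z_p$.

(2) For the moment, let $N$ be a real variable tending to $+\infty$.
Equation (\ref{gauss}) defines a real analytic change of variable from $t\in(0,1)$ to $v\in\mathbb R$, and
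\begin{equation*}
\frac{B(Na,Nb)}{(\theta^a(1-\theta)^b)^N}=\int_0^1e^{-Nhv^2/2}\frac{dt}{t(1-t)}
\sim\sqrt{\frac{2\pi}{Nh}}\;L\left(\frac1{Nh}\right).
\end{equation*}
This asymptotic expansion is Laplace's method \cite[Chapter 3]{Ol}:
one integrates $\sum g_lv^l$ against the Gaussian term by term.
On the other hand, we have Stirling's expansion
$\log\Gamma(z)\sim\log\sqrt{2\pi}+(z-\frac12)\log z-z+S(z)$.
It shows that the left-hand side has the expansion $\sqrt{2\pi/(Nh)}\exp E(\frac1{Nh})$, where
\begin{equation*}
E(T):=S\left(\frac1{(1-\theta)T}\right)+S\left(\frac1{\theta T}\right)-S\left(\frac1{\theta(1-\theta)T}\right)\in T\Q[[T]].
\end{equation*}
Asymptotic expansions are unique, so $L=\exp E$ in $\Q[[T]]$.

We now read this identity $p$-adically.
Both $L$ and $E$ lie in the Banach algebra of series converging on $|T|_p\leq|p|_p$
(for $E$, use $pB_{2k}\in\Z_p$).
For large $r$, the series $\exp(p^rE)$ converges in this algebra, and its sum is $L^{p^r}$.
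Hence the values of $L$ are units, and $\log_pL(T)=E(T)$.
For an integer $N$ as in the statement, (\ref{stirling}) therefore gives
\begin{equation*}
\log_pB_p(Na,Nb)=N\log_pw_0-\tfrac12\log_p(Nh)+\log_pL(\tfrac1{Nh}).
\end{equation*}
So the two sides of the asserted formula are units with the same logarithm.
\end{proof}

\section{The Frobenius action in terms of Taylor coefficients} \label{series}

Let $W_p\subset\mathrm{Gal}(\overline{\Q_p}/\Q_p)$ be the Weil group.
An element $\tau\in W_p$ acts on $\overline{\mathbb F_p}$ by $x\mapsto x^{p^{\deg\tau}}$.
Let $K/\Q_p$ be a finite Galois extension with ring of integers $\mathcal O$ and residue field $\mathbb F$,
and let $W\subset\mathcal O$ be the Witt ring of $\mathbb F$.
Let $X/K$ be a smooth projective geometrically connected curve
whose Jacobian extends to an abelian scheme $A/\mathcal O$.
Put $A_0:=A\otimes\mathbb F$ and $A_1:=A\otimes\mathcal O/p$,
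and denote the absolute Frobenius on crystalline cohomology by $\Phi$.

We recall the Berthelot--Ogus isomorphism \cite[\S 2]{BO}
\begin{equation*}
\iota\colon\Hcr(A_0/W)\otimes_WK\cong\HdR(A/\mathcal O)\otimes_{\mathcal O}K=\HdR(X,K).
\end{equation*}
For large $r$, the $r$th power of the absolute Frobenius of $A_1$ factors through a morphism $\rho\colon A_1\to A_0$.
It induces a semilinear map $\rho^*\colon\Hcr(A_0/W)\to\Hcr(A_1/\mathcal O)=\HdR(A/\mathcal O)$,
and $\iota$ is determined by $\iota\circ\Phi^r=\rho^*$.
The action of $\tau\in W_p$ on $\HdR(X,K)$ is defined by
\begin{equation*}
\Phi_\tau:=\iota\circ(\Phi^{\deg\tau}\otimes\tau)\circ\iota^{-1}.
\end{equation*}
It is $\tau$-semilinear and compatible with enlarging $K$.
It commutes with pull-back by $K$-morphisms of curves,
since homomorphisms of Jacobians extend to the abelian schemes.

\begin{lmm} \label{limit}
Let $\eta,\eta'$ be differentials of the second kind on $X$, regular on an open set $U$.
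Assume that $\deg\tau=1$ and that $\Phi_\tau\eta=\lambda\eta'$ in cohomology.
Put $R:=\mathcal O[[u]]$, let $P\colon\operatorname{Spec}R[\frac1p]\to U$ be any $K$-morphism, and write
\begin{equation*}
P^*\eta=\sum_{n\geq1}c_nu^{n-1}du, \qquad P^*\eta'=\sum_{n\geq1}c'_nu^{n-1}du.
\end{equation*}
Then, along any sequence of indices $n$ with $n/c'_{pn}\to0$, we have
\begin{equation*}
\lambda=\lim\frac{p\,\tau(c_n)}{c'_{pn}}.
\end{equation*}
\end{lmm}

\begin{proof}
Map $X$ to its Jacobian by means of the point $P(0)$. Then $P$ gives a point in $A(R[\frac1p])$.
Over a regular noetherian integral base, every rational section of a proper morphism
with no rational curve in its geometric fibers extends to a section \cite[Proposition 6.2]{GLL}.
Abelian varieties contain no rational curves, so our point extends to $f\colon\operatorname{Spec}R\to A$.
Let $f_0\colon\operatorname{Spec}\mathbb F[[u]]\to A_0$ be its reduction.

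Let $\varphi$ be the endomorphism of $R$ which acts by $\tau$ on coefficients and sends $u$ to $u^p$.
It acts on $M:=(R\,du/dR)\otimes\Q$, and its restriction to $W[[u]]$ lifts the Frobenius of $\mathbb F[[u]]$.
The natural map from crystalline cohomology to the de Rham cohomology of a lifting,
applied to the liftings $W[[u]]$ of $\mathbb F[[u]]$ and $R$ of $R/p$, gives pull-backs
\begin{equation*}
f_0^*\colon\Hcr(A_0/W)\to M, \qquad f^*\colon\Hcr(A_1/\mathcal O)=\HdR(A/\mathcal O)\to M.
\end{equation*}
The second is the usual de Rham pull-back, so it agrees with $P^*$.
The absolute Frobenius commutes with every morphism in characteristic $p$.
Hence functoriality gives
\begin{equation*}
f_0^*\Phi=\varphi f_0^*, \qquad f^*\rho^*=\varphi^rf_0^*.
\end{equation*}
It follows that $f^*\iota\Phi^r=f_0^*\Phi^r$.
Since $\Phi$ is bijective after inverting $p$, the map $f^*\iota$ is the $K$-linear extension of $f_0^*$.
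Therefore $P^*\Phi_\tau=\varphi P^*$, and
$\varphi(P^*\eta)-\lambda P^*\eta'$ has a primitive in $R[\frac1p]$.
The coefficients $(p\,\tau(c_n)-\lambda c'_{pn})/(pn)$ of $u^{pn}$ in this primitive are bounded,
which proves the lemma.
\end{proof}

\section{The Frobenius action on Fermat curves} \label{frob}

The Jacobian of $F_m$ has complex multiplication, so it has good reduction over any sufficiently large $K$,
and then so does each of its isogeny factors \cite{ST}.
We take such a $K$ containing $\mu_m$ and the finitely many constants used below.
Given $\tau\in W_p$, choose a positive integer $N$ with $\tau(\zeta)=\zeta^N$ for $\zeta\in\mu_m$.
By definition, $\tau(a)=\langle Na\rangle$ and $\tau(b)=\langle Nb\rangle$.
Since $\Phi_\tau$ is $\tau$-semilinear and commutes with $\mu_m^2$, we have
\begin{equation} \label{line}
\Phi_\tau\eta_{a,b}\in K\eta_{\tau(a),\tau(b)}=K\eta_{Na,Nb}.
\end{equation}

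\begin{thm}[{cf.\ \cite[Theorems 1.7, 3.13]{Co}, \cite[\S 5]{Ka1}}] \label{matrix}
Let $(a,b)$ be reduced and $\deg\tau=1$. Put $a':=\tau(a)$, $b':=\tau(b)$.
\begin{enumerate}
\item If $p\nmid m$, then
\begin{equation*}
\Phi_\tau\omega_{a,b}=\frac{(-1)^{\varepsilon(a',b')}p^{1-\varepsilon(a,b)}}{B_p\langle a',b'\rangle}\,\omega_{a',b'}.
\end{equation*}
\item If $p>2$, $p\mid m$ and $p\nmid ij(i+j)$, then $\Phi_\tau\omega_{a,b}\equiv p^{\frac12}\omega_{a',b'}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
We assume $a+b<1$ and prove the formula for both $(a,b)$ and $(1-a,1-b)$.
Put $\varepsilon':=\varepsilon(a',b')$.
The non-negative integers $r:=pa-a'$ and $s:=pb-b'$ satisfy
\begin{equation} \label{digits}
r+s+\varepsilon'=p(a+b)-\langle a'+b'\rangle<p.
\end{equation}
Write $\Phi_\tau\eta_{a,b}=\lambda\eta_{a',b'}$.
We apply Lemma \ref{limit} to the point $x=u$, $y=(1-u^m)^{1/m}\in\Z_p[[u]]^\times$.
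For $n=m(a+k)$ we have $pn=m(a'+k')$ with $k':=pk+r$, and
\begin{equation*}
c_n=\prod_{l=1}^k\frac{l-b}l, \qquad c'_{pn}=\prod_{l=1}^{k'}\frac{l-b'}l.
\end{equation*}
Since $r+s<p$, the multiples of $p$ among the numerators and denominators of $c'_{pn}$
are exactly $p(l-b)$ and $pl$ for $1\leq l\leq k$. They contribute $c_n$.
We evaluate the remaining factors by (\ref{morita}), first as they stand and then with all signs reversed:
\begin{equation} \label{ratio}
\frac{c'_{pn}}{c_n}=-\frac{\Gamma_p(1+k'-b')}{\Gamma_p(1-b')\Gamma_p(1+k')}
=\frac{\Gamma_p(b')\Gamma_p(-k')}{\Gamma_p(b'-k')}\in\Z_p^\times.
\end{equation}

Take $q=p^f\equiv1\bmod m$ with $f\geq1$, and $k=a(q^\nu-1)$, so that $n=iq^\nu$. We have
\begin{equation*}
\ord c_n=\sum_{e\geq1}\left(\#\{1\leq l\leq k\mid l\equiv b\bmod p^e\}-\lfloor k/p^e\rfloor\right),
\end{equation*}
and each term is $0$ or $1$.
The term vanishes when $Q:=p^e$ is one of $q,q^2,\dots,q^\nu$,
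because the residue $a(Q-1)$ of $k$ modulo $Q$ is less than the least positive residue $Q-b(Q-1)$ of $b$.
As $k<q^\nu$, all later terms vanish as well.
Hence $\ord(n/c'_{pn})=\ord(n/c_n)\geq\nu$, and Lemma \ref{limit} applies as $\nu\to\infty$.
Since $k'\to-a'$ in $\Z_p$, (\ref{ratio}) gives
\begin{equation*}
\lambda=-p\,\frac{\Gamma_p(1-a')\Gamma_p(1-b')}{\Gamma_p(1-a'-b')}=p\,\frac{\Gamma_p(a'+b')}{\Gamma_p(a')\Gamma_p(b')}.
\end{equation*}
If $\varepsilon'=1$, then $\langle a'+b'\rangle=a'+b'-1$ is a unit by (\ref{digits}).
So for either value of $\varepsilon'$, (\ref{morita}) shows that $\Phi_\tau\omega_{a,b}=\kappa\,\omega_{a',b'}$ with
\begin{equation*}
\kappa=\frac{\lambda}{\langle a'+b'\rangle^{\varepsilon'}}
=-pB_p\langle1-a',1-b'\rangle=\frac{(-1)^{\varepsilon'}p}{B_p\langle a',b'\rangle}.
\end{equation*}
This is the formula for $(a,b)$.
Now write $\Phi_\tau\omega_{1-a,1-b}=\tilde\kappa\,\omega_{1-a',1-b'}$.
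By (\ref{cup}), $[\omega_{\alpha,\beta},\omega_{1-\alpha,1-\beta}]=-(-1)^{\varepsilon(\alpha,\beta)}$ for every reduced pair.
The compatibility $[\Phi_\tau\eta,\Phi_\tau\eta']=p\,\tau([\eta,\eta'])$ of Frobenius with the cup product
then gives $\kappa\tilde\kappa=(-1)^{\varepsilon'}p$.
Thus $\tilde\kappa=(-1)^{1-\varepsilon'}/B_p\langle1-a',1-b'\rangle$, which is the formula for $(1-a,1-b)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By (\ref{line}) we can write $\Phi_\tau\eta_{a,b}=\lambda\eta_{Na,Nb}$.
Let $X$ be the quotient of $F_m$ by the kernel of the character $(\zeta,\xi)\mapsto\zeta^i\xi^j$,
and let $U\subset X$ be the open set where $t\neq0,1,\infty$.
The coordinate ring of $U$ is generated by $t^{\pm1}$, $(1-t)^{-1}$ and $w:=x^iy^j$.
Both $\eta_{a,b}$ and $\eta_{Na,Nb}=\frac{w^N}m\frac{dt}{t(1-t)}$ descend to $U$.
The relation between their classes holds on $X$, since $\HdR(X,K)$ injects into $\HdR(F_m,K)$.

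We use the notation of \S\ref{laplace}. Choose $\varpi,\delta,x_0,y_0\in K$ with
\begin{equation*}
\varpi^{p-1}=p, \qquad \delta^2=-2\varpi/h, \qquad x_0^m=\theta, \qquad y_0^m=1-\theta,
\end{equation*}
and put $w_0:=x_0^iy_0^j$.
We expand at the point $(x_0,y_0)$ in the parameter $u:=v/\delta$.
Since $\ord\delta>\frac12$, Lemma \ref{lap}-(1) shows that $t,1-t\in R^\times$.
By (\ref{gauss}) we have
\begin{equation*}
w=w_0\exp(\varpi u^2),
\end{equation*}
which lies in $R$ because $\ord k!\leq\frac k{p-1}$.
So we obtain a point $P$ of $U$ as in Lemma \ref{limit}, and
\begin{equation*}
P^*\eta_{Na,Nb}=\frac{\delta w_0^N}m\exp(N\varpi u^2)\sum_{l\geq0}g_l\delta^lu^l\,du.
\end{equation*}
The coefficient of $u^{2k}du$ is
\begin{equation} \label{coeff}
\begin{split}
c'_{2k+1}&=\frac{\delta w_0^N}m\,\frac{(N\varpi)^k}{k!}\,L_k\left(\frac1{Nh}\right), \\
L_k(T)&:=\sum_{l\geq0}(-2)^lk(k-1)\cdots(k-l+1)\,g_{2l}T^l\in\Q[T].
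\end{split}
\end{equation}
The same formula with $1$ in place of $N$ gives $c_{2k+1}$.
For $T\in p\Z_p$, the $l$th term of $L_k(T)$ lies in $l!\,\Z_p$ by Lemma \ref{lap}-(1).
So we may let $k\to-\frac12$ in $\Z_p$ term by term, and then $L_k(T)\to L(T)$.

Now take $n=p^\nu=2k+1$ and $pn=2k'+1$. Then $k'=pk+\frac{p-1}2$, and $k,k'\to-\frac12$ as $\nu\to\infty$.
By (\ref{morita}) we have $k'!=\pm p^kk!\,\Gamma_p(k'+1)$, that is,
\begin{equation} \label{step}
\frac{\varpi^{k'}}{k'!}=\pm\frac{p^{\frac12}}{\Gamma_p(k'+1)}\cdot\frac{\varpi^k}{k!}.
\end{equation}
By induction, $\ord(\varpi^k/k!)=\frac\nu2$.
Since $L(\frac1{Nh})$ is a unit, we get $\ord(n/c'_{pn})=\frac\nu2+O(1)$, so Lemma \ref{limit} applies.
Each of $\varpi,\delta,w_0$ has a power in $\Q^\times$, so $\tau$ multiplies it by a root of unity.
Thus (\ref{coeff}) and (\ref{step}) give
\begin{equation*}
\frac{p\,\tau(c_n)}{c'_{pn}}=\zeta_\nu\,p^{\frac12}\,w_0^{1-N}N^{-k'}\,\Gamma_p(k'+1)\,
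\frac{L_k(\frac1h)}{L_{k'}(\frac1{Nh})},
\end{equation*}
where $\zeta_\nu$ is one of the finitely many roots of unity in $K$.
We square this and take the limit along a subsequence on which $\zeta_\nu$ is constant.
Here $\Gamma_p(k'+1)^2\to\Gamma_p(\frac12)^2=\pm1$,
and $N^{-2k'}=N\cdot N^{-p^{\nu+1}}$ tends to $N$ times a root of unity.
By Lemma \ref{lap}-(2), we obtain
\begin{equation*}
\lambda\equiv p^{\frac12}\,w_0^{1-N}N^{\frac12}\frac{L(\frac1h)}{L(\frac1{Nh})}
\equiv p^{\frac12}\frac{B_p(a,b)}{B_p(Na,Nb)}.
\end{equation*}
By (\ref{periodic}), this means $\Phi_\tau\omega_{a,b}\equiv p^{\frac12}\omega_{Na,Nb}\equiv p^{\frac12}\omega_{a',b'}$.
\end{proof}

\section{$p$-adic periods and the reciprocity law} \label{rec}

Fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline{\Q_p}$, and take $X=F_m$ in \S\ref{series}.
By the crystalline comparison theorem for abelian schemes \cite{Fo},
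a cycle $\gamma\in\mathrm H_1(F_m(\mathbb C),\Q)$ defines a $W$-linear map $\Hcr(A_0/W)\to\Bcr$
which commutes with the Frobenius $\Phi$.
Extending scalars and using $\iota$, we get the $p$-adic period map
$\int_{p,\gamma}\colon\HdR(F_m,K)\to\Bcr\otimes_WK\subset\Bcr\overline{\Q_p}$.
The Weil group acts on the target by $\Phi_\tau:=\Phi^{\deg\tau}\otimes\tau$, so that
\begin{equation} \label{equiv}
\Phi_\tau\left(\int_{p,\gamma}\eta\right)=\int_{p,\gamma}\Phi_\tau\eta.
\end{equation}

In the notation of Definition \ref{norm}, the beta function of \cite[\S 7]{Ka1} is
\begin{equation*}
\mathfrak B(a,b):=\frac{B(a,b)}{\int_\gamma\eta_{a,b}}\int_{p,\gamma}\omega_{a,b},
\end{equation*}
where $(a,b)$ is reduced and $\gamma$ is any cycle with $\int_\gamma\eta_{a,b}\neq0$.
As functions of $\gamma$, both integrals transform by the same character of $\mu_m^2$, which has multiplicity one.
So they are constant multiples of a single $\Q(\mu_m)$-valued linear form.
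Hence the first factor lies in $\Q(\mu_m)$ by (\ref{cycle}), and $\mathfrak B(a,b)$ is independent of $\gamma$.

\begin{thm}[{Kashio \cite[Theorem 7.2]{Ka1}}] \label{main}
Let $p$ be a prime and $\tau\in W_p$. Let $(a,b)=(\frac im,\frac jm)$ with $0<i,j<m$ and $i+j\neq m$.
\begin{enumerate}
\item If $p\nmid m$ and $\deg\tau\geq0$, then
\begin{equation*}
\Phi_\tau(\mathfrak B(a,b))=\left(\prod_{k=1}^{\deg\tau}
\frac{(-1)^{\varepsilon(\langle p^ka\rangle,\langle p^kb\rangle)}\,
p^{1-\varepsilon(\langle p^{k-1}a\rangle,\langle p^{k-1}b\rangle)}}{B_p\langle p^ka,p^kb\rangle}\right)
\mathfrak B(\tau(a),\tau(b)).
\end{equation*}
\item If $p>2$, $p\mid m$ and $p\nmid ij(i+j)$, then, up to a root of unity,
\begin{equation*}
\Phi_\tau(\mathfrak B(a,b))\equiv p^{\frac{\deg\tau}2}\,\mathfrak B(\tau(a),\tau(b)).
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{cycle}) we have $\mathfrak B(a,b)=\int_{p,\gamma_0}\omega_{a,b}$, with the same cycle $\gamma_0$ for all pairs.
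By (\ref{equiv}), it is enough to prove the formulas with $\omega$ in place of $\mathfrak B$.
For $\deg\tau=1$ they are Theorem \ref{matrix}.
In case (i), $F_m$ is smooth over $\Z_p$, so $\Phi_\tau$ acts on $\HdR(F_m,\Q_p)$ as the $\Q_p$-linear map $\Phi^{\deg\tau}$.
The formula follows by iteration.
In case (ii), we have $\tau(p^{\frac12})=\pm p^{\frac12}$.
Hence the elements $\tau$ for which the formula holds for all reduced pairs in this case form a subgroup of $W_p$.
It contains the elements of degree $1$, and these generate $W_p$.
\end{proof}

\begin{thebibliography}{GLL}

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus,
$F$-isocrystals and de Rham cohomology. I,
\emph{Invent. Math.} \textbf{72} (1983), 159--199.

\bibitem[Co]{Co} R.~Coleman,
On the Frobenius matrices of Fermat curves,
in \emph{$p$-adic analysis}, Lecture Notes in Math. \textbf{1454}, Springer, 1990, 173--193.

\bibitem[CM]{CM} R.~Coleman and W.~McCallum,
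Stable reduction of Fermat curves and Jacobi sum Hecke characters,
\emph{J. Reine Angew. Math.} \textbf{385} (1988), 41--101.

\bibitem[Di]{Di} J.~Diamond,
The $p$-adic log gamma function and $p$-adic Euler constants,
\emph{Trans. Amer. Math. Soc.} \textbf{233} (1977), 321--337.

\bibitem[Fo]{Fo} J.-M.~Fontaine,
Sur certains types de repr\'esentations $p$-adiques du groupe de Galois d'un corps local;
construction d'un anneau de Barsotti--Tate,
\emph{Ann. of Math.} \textbf{115} (1982), 529--577.

\bibitem[GLL]{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini,
Hypersurfaces in projective schemes and a moving lemma,
\emph{Duke Math. J.} \textbf{164} (2015), 1187--1270.

\bibitem[Gr]{Gr} B.~H.~Gross,
On the periods of abelian integrals and a formula of Chowla and Selberg (with an appendix by D.~E.~Rohrlich),
\emph{Invent. Math.} \textbf{45} (1978), 193--211.

\bibitem[KO]{KO} B.~Kahn and N.~Otsubo,
Periods and CM motives of abelian type, arXiv:2611.13723.

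\bibitem[Ka1]{Ka1} T.~Kashio,
Fermat curves and a refinement of the reciprocity law on cyclotomic units,
\emph{J. Reine Angew. Math.} \textbf{741} (2018), 255--273.
The main theorem is Theorem 3 in the preprint
\emph{Fermat curves and the reciprocity law on cyclotomic units}, arXiv:1502.04397.

\bibitem[Ka2]{Ka2} T.~Kashio,
Note on Coleman's formula for the absolute Frobenius on Fermat curves,
\emph{Ann. Inst. Fourier}, doi:10.5802/aif.3615; arXiv:1904.02879.

\bibitem[Kz]{Kz} N.~M.~Katz,
Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums,
in \emph{Automorphic forms, representation theory and arithmetic (Bombay, 1979)}, Springer, 1981, 165--246.

\bibitem[Mo]{Mo} Y.~Morita,
A $p$-adic analogue of the $\Gamma$-function,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{22} (1975), 255--266.

\bibitem[Ob]{Ob} A.~Obus,
On Colmez's product formula for periods of CM-abelian varieties,
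\emph{Math. Ann.} \textbf{356} (2013), 401--418; arXiv:1107.0684.

\bibitem[Ol]{Ol} F.~W.~J.~Olver,
\emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate,
Good reduction of abelian varieties,
\emph{Ann. of Math.} \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
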